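\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\D}{{\mathcal D}}
\newcommand{\Ball}{{\rm Ball}}

\begin{document}
\title[The noncommutative F.\ and M.\ Riesz theorem]{A short proof of the
noncommutative F.\ and M.\ Riesz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Blecher and Labuschagne's F.\ and M.\ Riesz theorem for finite
maximal subdiagonal algebras, and Ueda's variant for arbitrary diagonals,
using only the definition of these algebras and textbook von Neumann algebra
theory. The one construction needed is an orthogonal projection onto the
closure of the graph of a multiplication operator. A short proof of the
Gleason--Whitney theorem is included.
\end{abstract}

\maketitle

\section{Introduction}

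In abstract function theory, an F.\ and M.\ Riesz theorem says that the
annihilator of an algebra of `analytic' functions is stable under Lebesgue
decomposition. Blecher and Labuschagne \cite{BL} found such a theorem for
Arveson's noncommutative $H^\infty$ algebras \cite{Arv}. The purpose of this
note is to derive it from an elementary Hilbert space estimate.

Throughout, $M$ is a von Neumann algebra with a faithful normal tracial state
$\tau$, and $A$ is a weak* closed unital subalgebra. We write $A^*$ for the set
of adjoints of elements of $A$, and $M^\star$ for the Banach dual of $M$. Let
$\Phi$ be the normal $\tau$-preserving conditional expectation onto the
diagonal $\D = A \cap A^*$. The algebra $A$ is {\em tracial} if $\Phi$ is
multiplicative on it. In that case $A_0 = A \cap {\rm Ker}(\Phi)$ is an ideal
of $A$ on which $\tau$ vanishes, and $A = \D + A_0$. As in \cite{BL}, a tracial
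subalgebra is called {\em maximal subdiagonal} when $A + A^*$ is weak* dense in
$M$. The theorem in question \cite[Theorem 3.4]{BL} states that a maximal
subdiagonal algebra has finite dimensional diagonal if and only if, for every
$\rho \in M^\star$ annihilating $A_0$, the normal part $\rho_n$ annihilates
$A_0$ and the singular part $\rho_s$ annihilates $A$.

An earlier theorem of this kind, under a norm density hypothesis, is due to
Exel \cite{E2}. The proof in \cite{BL} starts from a unique extension theorem
for possibly singular states, which depends on factorization. It continues with
a detailed study of the GNS representation of $\tau + |\rho|$. Ueda
\cite[Theorem 4.1]{U} later showed, for arbitrary $\D$, that $\rho_n$ and
$\rho_s$ annihilate $A$ whenever $\rho$ does. This readily implies the hard
direction of the theorem, and is the shortest earlier route that we know. He
uses Takesaki's singularity criterion to build an unbounded positive operator
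$g$, forms its conjugate $\tilde g$ with the noncommutative Hilbert transform,
and inverts $1 + g + i \tilde g$. Results of Arveson, Exel and Randrianantoanina
\cite{Arv,E1,R} place the inverse in $A$. A lemma of Hay and the Foguel
decomposition then yield a peak projection. Ueda's peak set theorem, extended to
$\sigma$-finite algebras in \cite{BL2}, has other uses, and we do not reprove it.

Our proof needs none of these tools, nor any prior result on subdiagonal
algebras. In Section 2 we show that for every $g \in L^2(M)$ there is a
contraction $a \in A$ with $\|ag\| \leq 1$ and $\|1-a\|_2 \leq \|g\|_2$. In
Section 3 we obtain the theorem by letting $g$ approach a large multiple of the
central projection carrying the singular functionals. Section 4 contains the
application to the Gleason--Whitney theorem.

The underlying ideas have a history. Extracting a positive functional that kills
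$A_0$ from an orthogonal projection is the method of Helson and Lowdenslager
\cite{HL}; it reappears in \cite{Arv,E1,E2} and in \cite[Lemma 3.2]{BL}. On the
disk, treating a graph as an invariant subspace in order to write an unbounded
function as a quotient of bounded ones is a familiar device (see \cite{Sar}).
Separating the two parts of a functional by bounded analytic multipliers goes
back to Forelli \cite{F}. It is also Ueda's strategy, and is studied in general
in \cite{BC}. The simplification here is that a single projection produces the
multiplier together with all three estimates, and that these estimates can be
used directly in the bidual.

We use the following standard facts (see \cite[Chapters II, III and V]{Tak}).
Here $L^2(M)$ is the completion of $M$ for the inner product
$\langle x,y \rangle = \tau(y^*x)$, and $[\,\cdot\,]_2$ denotes closure in it.
Left and right multiplications by elements of $M$, and the involution, extend
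continuously to $L^2(M)$.

\begin{enumerate}
\item[(F1)] Each normal functional of norm one on $M$ has the form
$x \mapsto \langle xh,k \rangle$ for unit vectors $h,k \in L^2(M)$. If $(a_i)$
is a net of contractions in $M$ with $\|1-a_i\|_2 \to 0$, then $a_i h \to h$ for
all $h \in L^2(M)$, and so $a_i \to 1$ weak*.
\item[(F2)] If $h \in L^2(M)$ and $\|xh\|_2 \leq \|x\|_2$ for all $x \in M$,
then $h \in \Ball(M)$. (The map $x \mapsto xh$ extends to a contraction
commuting with the left action of $M$, and so is a right multiplication.)
\item[(F3)] The bidual $M^{\star\star}$ is a von Neumann algebra in which $M$ is
$\sigma$-strongly dense. Each $\rho \in M^\star$ extends uniquely to a normal
functional on it, again written $\rho$. There is a central projection
$z \in M^{\star\star}$ such that $\rho_s = \rho(\,\cdot\, z)$ and
$\rho_n = \rho(\,\cdot\,(1-z))$ for all $\rho$. In particular $\tau(z) = 0$ and
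$\|\rho\| = \|\rho_n\| + \|\rho_s\|$.
\end{enumerate}

\section{An approximation lemma}

\begin{lemma} \label{key}
Let $A$ be maximal subdiagonal, and let $g \in L^2(M)$. Then there exists
$a \in A$ with
$$\|a\| \leq 1, \qquad ag \in \Ball(M), \qquad \|1-a\|_2 \leq \|g\|_2 .$$
\end{lemma}

\begin{proof}
\textbf{Step 1. (Construction of $a$.)}
Let $M$ act on $L^2(M) \oplus L^2(M)$ by left multiplication in each coordinate.
The closure $K$ of $\{(x,xg) : x \in A\}$ is invariant under $A$. Let
$\xi = (a,b)$ be the orthogonal projection of $(1,0)$ onto $K$. Then
$a \in [A]_2$, $b \in [Ag]_2$, and
$$\|1-a\|_2 \leq \|(1,0) - \xi\| \leq \|(1,0) - (1,g)\| = \|g\|_2 .$$
Consider the normal positive functional $\omega(x) = \langle x\xi,\xi \rangle$
on $M$. For $x \in A$ we have $x\xi \in K$, and therefore
\begin{equation} \label{eq}
\omega(x) = \langle x\xi, (1,0) \rangle = \langle xa, 1 \rangle , \qquad x \in A.
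\end{equation}
If $x \in A_0$ then $xa \in [A_0]_2$, which is orthogonal to $1$. Thus $\omega$
vanishes on $A_0$ and, being positive, on $A_0^*$. So
$\omega = \omega \circ \Phi$ on $A + A^*$, and hence on $M$ by normality.

Given $x \in M$, set $d = \Phi(x^*x)^{1/2} \in \D$. Since $\Phi$ preserves both
$\tau$ and $\omega$, we have $\|d\|_2 = \|x\|_2$ and $\|d\xi\| = \|x\xi\|$.
Applying (\ref{eq}) to $d^2$ gives
$$\|x\xi\|^2 = \omega(d^2) = \langle da, d \rangle
\leq \|d\xi\| \, \|d\|_2 = \|x\xi\| \, \|x\|_2 .$$
Hence $\|xa\|_2^2 + \|xb\|_2^2 = \|x\xi\|^2 \leq \|x\|_2^2$, and
$a, b \in \Ball(M)$ by (F2). Finally,
$\langle xg, y \rangle = \langle x, yg^* \rangle$ for all $x,y \in M$. Letting
$(x,xg) \to (a,b)$ we get
$\langle b,y \rangle = \langle a, yg^* \rangle = \langle ag, y \rangle$, so
that $ag = b$.

\textbf{Step 2. (Membership in $A$.)}
It suffices to show that every $y \in M \cap [A]_2$ lies in $A$. Let
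$h \in L^2(M)$. Step 1, applied to $h/m$ for $m = 1,2,\dots$, gives contractions
$a_m \in M$ with $a_m h \in M \cap [Ah]_2$ and $\|1-a_m\|_2 \to 0$. Right
multiplication by the bounded element $a_m h$ is continuous on $L^2(M)$, so
$$y a_m h \in [A a_m h]_2 \subset [Ah]_2 .$$
Letting $m \to \infty$ and using (F1), we obtain $yh \in [Ah]_2$. Thus every
normal functional $\langle \,\cdot\, h,k \rangle$ which annihilates $A$ also
annihilates $y$. Since $A$ is weak* closed, $y \in A$.
\end{proof}

{\bf Remark.} The identity $M \cap [A]_2 = A$ in Step 2 is a known consequence
of the maximality theorems of Arveson \cite[Theorem 2.2.1]{Arv} and Exel
\cite{E1} (see \cite{Ji} for maximality beyond the finite case). A reader
willing to quote it, as is done in \cite{U}, may skip that step.

\section{The F.\ and M.\ Riesz theorem}

In the terminology of \cite{BL}, a tracial subalgebra $A$ has the
{\em F \& M Riesz property} if $\rho_n(A_0) = (0)$ and $\rho_s(A) = (0)$
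whenever $\rho \in M^\star$ and $\rho(A_0) = (0)$. We first dispose of the easy
direction, which is \cite[Proposition 3.1]{BL}.

\begin{proposition} \label{nec}
A tracial subalgebra with infinite dimensional diagonal does not have the
F \& M Riesz property.
\end{proposition}

\begin{proof}
As an infinite dimensional von Neumann algebra, $\D$ contains a sequence $(e_k)$
of mutually orthogonal nonzero projections. The states
$\tau(e_k \,\cdot\,)/\tau(e_k)$ annihilate $A_0$, and so does any weak* cluster
point $\rho$ of this sequence. We have $\rho(e_k) = 0$ for all $k$, whereas
$\rho(\sum_k e_k) = 1$. Thus $\rho$ differs from $\rho_n$ on $\D$, and $\rho_s$
does not annihilate $A$.
\end{proof}

The next result places no restriction on $\D$. The case $J = A$ is Ueda's
variant of the theorem.

\begin{proposition} \label{split}
Let $A$ be maximal subdiagonal, and let $J$ be a subset of $M$ with
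$JA \subset J$. If $\rho \in M^\star$ annihilates $J$, then so do $\rho_n$ and
$\rho_s$.
\end{proposition}

\begin{proof}
Fix $x \in J$ and $t > 0$. By (F3) there is a net $(g_i)$ in $M$ converging
$\sigma$-strongly to $tz$ in $M^{\star\star}$. In particular,
$\|g_i\|_2^2 \to t^2 \tau(z) = 0$. Let $a_i \in A$ be the contraction associated
with $g_i$ by Lemma \ref{key}. By (F1), $a_i \to 1$ weak* in $M$. Since
$\rho(xa_i) = 0$, it follows that
$$\rho(x a_i z) = \rho_s(x a_i) = - \rho_n(x a_i) \longrightarrow - \rho_n(x) .$$
The left factors $x a_i$ are uniformly bounded, so $x a_i (g_i - tz) \to 0$
$\sigma$-strongly in $M^{\star\star}$. Therefore
$$\rho(x a_i g_i) = \rho(x a_i (g_i - tz)) + t \rho(x a_i z)
\longrightarrow - t \rho_n(x) .$$
But $\|a_i g_i\| \leq 1$, whence $t \, |\rho_n(x)| \leq \|\rho\| \, \|x\|$. As
$t$ is arbitrary, $\rho_n(x) = 0$, and then $\rho_s(x) = 0$ too.
\end{proof}

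\begin{theorem}[Blecher--Labuschagne] \label{main}
A maximal subdiagonal algebra has the F \& M Riesz property precisely when its
diagonal is finite dimensional.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{nec}. Suppose that $\dim(\D) < \infty$ and that
$\rho \in M^\star$ annihilates $A_0$. Every functional on $\D$ is normal, so
$\rho \circ \Phi$ is normal. Thus $\rho - \rho \circ \Phi$ has singular part
$\rho_s$, and it annihilates $\D + A_0 = A$. By Proposition \ref{split},
$\rho_s$ annihilates $A$. Hence $\rho_n = \rho - \rho_s$ annihilates $A_0$.
\end{proof}

{\bf Remark.} Only bounded $g$ occur in this section. For these, Lemma \ref{key}
can alternatively be read off from Arveson's factorization theorem
\cite[Theorem 4.2.1]{Arv}, by which each invertible positive element of $M$
equals $cc^*$ for some $c$ invertible in $A$. Write $1 + gg^* = cc^*$.
Multiplying $c$ on the right by a unitary of $\D$, we may assume that the
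invertible element $d = \Phi(c)$ is positive. Then $a = c^{-1}$ satisfies
$aa^* + (ag)(ag)^* = 1$, and
$$\tau(a) = \tau(d^{-1}) \geq \tau(d)^{-1} \geq \|c\|_2^{-1}
= (1 + \|g\|_2^2)^{-1/2} \geq 1 - \tfrac12 \|g\|_2^2 .$$
So $\|1-a\|_2^2 \leq 2 - 2\tau(a) \leq \|g\|_2^2$. On the disk, this $a$ is the
outer function with modulus $(1+|g|^2)^{-1/2}$.

\section{The Gleason--Whitney theorem}

The principal application in \cite{BL} concerns {\em Hahn--Banach extensions},
meaning extensions to $M$ which preserve the norm. The result below is
\cite[Theorem 4.1]{BL}, with the restriction on $\D$ removed as in \cite{U}. The
arguments for normality and for the converse follow \cite{BL}. The one for
uniqueness is shorter than the argument given there.

\begin{theorem}
For a tracial subalgebra $A$ of $M$, the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is maximal subdiagonal.
\item[(ii)] Each weak* continuous functional on $A$ has exactly one Hahn--Banach
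extension, and that extension is normal.
\item[(iii)] No functional on $A$ has two distinct normal Hahn--Banach
extensions.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Let $\varphi$ be a weak* continuous functional on $A$,
which we may take to have norm one. It is the restriction of some normal
functional $\psi$ on $M$. Let $\rho$ be a Hahn--Banach extension of $\varphi$.
Proposition \ref{split}, applied to $\rho - \psi$, shows that $\rho_s$
annihilates $A$. Thus $\rho_n$ extends $\varphi$, so
$\|\rho_n\| \geq 1 = \|\rho_n\| + \|\rho_s\|$, and $\rho$ is normal.

For uniqueness, use weak* compactness to fix $u \in \Ball(A)$ with
$\varphi(u) = 1$. Write $\rho = \langle \,\cdot\, h,k \rangle$ with unit vectors
$h,k$. From $\langle uh,k \rangle = 1$ we get $uh = k$ and $u^*k = h$. Hence
$\omega = \rho(u \,\cdot\,) = \langle \,\cdot\, h,h \rangle$ is a normal state,
and $\rho = \omega(u^* \,\cdot\,)$. On $A$ we have
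$\omega = \varphi(u \,\cdot\,)$. This determines $\omega$ on $A^*$ by
positivity, and then on $M$ by density. So $\rho$ is determined by $\varphi$.

(ii) $\Rightarrow$ (iii). This is immediate.

(iii) $\Rightarrow$ (i). If $A + A^*$ is not weak* dense, it is annihilated by a
nonzero selfadjoint normal functional. Write this as $\psi_1 - \psi_2$, with
$\psi_1, \psi_2$ positive and normal. These two functionals are distinct, agree
on $A$, and attain their norms at $1 \in A$, contrary to (iii).
\end{proof}

\end{document}
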